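\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\Em}{\mathbb{E}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1:}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the sublinear variance bound\\ for a random Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Matic and Nolen: in dimension $d\geq 2$, the value function of an optimal control problem in a random checkerboard potential has variance $O(t/\log t)$ at time $t$. The idea is to let the controller stop early. This changes the value by $O(1)$ in $L^2$, and the influence of each cube on the new value is bounded in every environment. Talagrand's inequality then applies to an average over translations, with no exceptional events to estimate.
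\end{abstract}

\section{Introduction}

This paper concerns the fluctuations of the value function
\begin{equation}\label{udef}
u(t,x,\omega)=\sup_{\gamma}\Big\{g(\gamma(t))-\int_0^t \big(K(\gamma'(s))+V(\gamma(s),\omega)\big)\,ds\Big\},\qquad x\in\Rm^d,\quad t>0,
\end{equation}
where $d\ge2$ and $\gamma$ ranges over the Lipschitz paths $[0,t]\to\Rm^d$ that start at $x$. Here $g$ is a given payoff, $K$ is a kinetic cost and $V$ is a random potential. The associated Hamilton-Jacobi equation is
\[
u_t=K^*(Du)-V(x,\omega),\qquad u(0,\cdot)=g,
\]
with $K^*$ the Legendre transform of $K$. For linear $g$ and a broad class of stationary ergodic potentials, $w^\epsilon(t,x,\omega)=\epsilon u(t/\epsilon,x/\epsilon,\omega)$ has a deterministic limit as $\epsilon\to0$ \cite{RT,Soug}; rates of convergence are studied in \cite{ACS}. Matic and Nolen \cite{MN} proved that, in the model below, $\var(w^\epsilon)=O(\epsilon/|\log\epsilon|)$. Our purpose is to give a simpler proof of their theorem.

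The assumptions are those of \cite{MN}. Fix $a<b$ and $\alpha\in(0,1)$, and put $\beta=1-\alpha$. Under the measure $\Pm$ on $\Omega=\{a,b\}^{\Zm^d}$ the coordinates $\omega_k$ are independent, with $\Pm(\omega_k=a)=\alpha$. The potential is
\[
V(y,\omega)=\omega_k\quad\text{for } y\in Q_k=k+[0,1)^d,\quad k\in\Zm^d.
\]
The function $K:\Rm^d\to[0,\infty)$ is convex, with $K(0)=0$ and $K(v)/|v|\to\infty$ as $|v|\to\infty$. When $d=2$, and only then, it is also assumed that for some $\nu>1$,
\begin{equation}\label{nondeg}
K(v)\geq|v|^\nu\quad\text{whenever } |v|<1/2.
\end{equation}

\begin{theorem}[Matic and Nolen]\label{thm:main}
Let $d\geq2$ and $x\in\Rm^d$, and let $g:\Rm^d\to\Rm\cup\{-\infty\}$ satisfy
\begin{equation}\label{growth}
g(y)<g(x)+C_1(1+|y-x|)\quad\text{for all } y\in\Rm^d.
\end{equation}
Then there is a constant $C$, depending only on $d$, $C_1$, $K$, $\alpha$ and $b-a$, such that
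\[
\var(u(t,x,\omega))\leq C\frac{t}{\log t}\quad\text{for all } t\geq2.
\]
\end{theorem}

The only outside result we need is an inequality of Talagrand \cite{Tal}. Let $\omega^j$ denote $\omega$ with its $j$-th coordinate set equal to $b$, and for $f:\Omega\to\Rm$ write
\[
\Delta_jf(\omega)=f(\omega)-f(\omega^j).
\]
We use the following standard consequence of that inequality, in the spirit of Kahn, Kalai and Linial \cite{KKL}.

\begin{theorem}\label{thm:influence}
Let $f$ depend on finitely many coordinates of $\omega$. Let $M>0$ and $\varepsilon\in(0,1)$, and suppose that $0\leq\Delta_jf\leq M$ and $\Em[\Delta_jf]\leq\varepsilon M$ for every $j$. Then, with $C$ depending only on $\alpha$,
\[
\var(f)\leq\frac{CM}{\log(1/\varepsilon)}\sum_j\Em[\Delta_jf].
\]
\end{theorem}

The strategy of applying Talagrand's inequality to a spatially averaged quantity was introduced by Benjamini, Kalai and Schramm \cite{BKS} for first passage percolation, and it is the strategy of \cite{MN}. Both papers average by means of an auxiliary random shift. We use instead the plain average over a box of translations, a simplification due to Alexander and Zygouras \cite{AZ} and used in \cite{Sod,DHS}.

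What separates (\ref{udef}) from first passage percolation is that a path must use up all of the time $t$. It may wait a long while in one cube, so $\Delta_ju$ has no deterministic bound of order one. Matic and Nolen deal with this by sorting the influential cubes into two classes, distinguishing paths by their displacement, and proving two large deviation estimates. We deal with it once, at the outset, by replacing $u$ with the value $U$ of the problem in which the path may stop at any time up to $t$. For $U$, time spent lingering in a cube can simply be deleted. Every estimate on $U$ then holds for all $\omega$, and the only information needed about speeds is a bound on total length.

This reduction is the new ingredient. The individual path modifications have counterparts in \cite{MN}: waiting in a cube of low potential (Lemmas 2.3 and 3.8 there), gaining time on a slow stretch and translating a path (Lemmas 2.2 and 3.2), and bounding length by kinetic cost when $d=2$ (Lemma 3.9). No result of \cite{MN} is used. We do not improve the order $t/\log t$. Power improvements have recently been obtained for rotationally invariant models of first passage percolation \cite{BSS,AB}, by multiscale arguments that rely on that symmetry.

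Section \ref{sec:paths} introduces $U$ and establishes its properties, and Section \ref{sec:main} deduces Theorem \ref{thm:main}. One estimate, needed only for $d=2$, is postponed to Section \ref{sec:tech}. Section \ref{sec:app} derives Theorem \ref{thm:influence} from Talagrand's inequality.

\section{Properties of stopped paths}\label{sec:paths}

Taking $y=x$ in (\ref{growth}) shows that $g(x)$ is finite and $C_1>0$. Adding constants to $g$ and $V$ does not affect the variance, so from now on $g(x)=0$ and $a=0<b$. Fix $t\geq8$ and write $u(\omega)=u(t,x,\omega)$. Constants denoted by $C$ may change from line to line, and depend only on the parameters listed in Theorem \ref{thm:main}.

Call a Lipschitz path $\gamma:[0,T]\to\Rm^d$ \emph{admissible} if $\gamma(0)=x$ and $0\leq T\leq t$. Its \emph{reward} is the payoff minus the cost,
\[
R(\gamma,\omega)=g(\gamma(T))-\int_0^T\big(K(\gamma'(s))+V(\gamma(s),\omega)\big)\,ds,
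\]
and we define
\[
U(\omega)=\sup\{R(\gamma,\omega)\;:\;\gamma\text{ admissible}\}.
\]
The choice $T=0$ shows that $U\geq0$. Both $u$ and $U$ are measurable, being suprema of continuous functions of $\omega$. In any environment, motion at speed at most one costs at most
\[
\kappa=b+\max_{|v|\leq1}K(v)
\]
per unit time.

\subsection*{Comparison and translation bounds}

\begin{lemma}\label{lem:length}
$U$ is finite, and there is a constant $L$ such that every admissible path with $R(\gamma,\omega)\geq U(\omega)-1$ has length at most $Lt$. In particular, $U$ depends on finitely many coordinates of $\omega$.
\end{lemma}

\proofof{Lemma \ref{lem:length}}
By superlinearity, $K(v)\geq(C_1+1)|v|-C_2$ for some $C_2\ge0$. So an admissible path of length $\ell$ satisfies
\[
R(\gamma,\omega)\leq C_1(1+\ell)-(C_1+1)\ell+C_2t=C_1+C_2t-\ell.
\]
Since $U\geq0$, we may take $L=1+C_1+C_2$. \qed

\begin{lemma}\label{lem:compare}
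$\Em[(U-u)^2]\leq C$.
\end{lemma}

\proofof{Lemma \ref{lem:compare}}
Let $n\geq0$ be the least integer with $V(x+ne_1,\omega)=0$, where $e_1$ is the first coordinate vector. It is a geometric random variable, so $\Em[n^2]\leq C$. Given an admissible path $\gamma$ of duration $T$, we use up the spare time $t-T$ before starting along $\gamma$. If $t-T\leq2n$, stay at $x$. Otherwise travel to $x+ne_1$ at unit speed, wait there at no cost for time $t-T-2n$, and return at unit speed. Either way the extra cost is at most $2\kappa n$. Hence $u\leq U\leq u+2\kappa n$. \qed

For $z\in\Zm^d$ define $(\tau_z\omega)_k=\omega_{k+z}$, so that $V(y,\tau_z\omega)=V(y+z,\omega)$.

\begin{lemma}\label{lem:shift}
$|U(\tau_z\omega)-U(\omega)|\leq C|z|$ for all $z\in\Zm^d$ and $\omega\in\Omega$.
\end{lemma}

\proofof{Lemma \ref{lem:shift}}
It is enough to show that $U(\omega)\geq U(\tau_z\omega)-C$ for all $\omega$ when $|z|=1$. Take an admissible path $\gamma$, of duration $T$, with $R(\gamma,\tau_z\omega)\geq U(\tau_z\omega)-1$.

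We first free two units of time. If $T>t-2$, then $[0,T]$ contains $\lfloor T/3\rfloor\geq t/8$ non-overlapping intervals of duration $3$. By Lemma \ref{lem:length}, on one of them $\gamma$ has length at most $8L$. Replace this piece by its chord, traversed in unit time; the cost rises by at most $b+\max_{|v|\leq8L}K(v)$. We may therefore assume that $T\leq t-2$ and $R(\gamma,\tau_z\omega)\geq U(\tau_z\omega)-C$.

Now move from $x$ to $x+z$ at unit speed, follow $\gamma+z$, and move from $\gamma(T)+z$ to $\gamma(T)$ at unit speed. This path is admissible, and its reward in the environment $\omega$ is at least $R(\gamma,\tau_z\omega)-2\kappa$. \qed

\subsection*{The influence of a cube}

The next lemma is where the freedom to stop early pays off.

\begin{lemma}\label{lem:shortcut}
Let $S$ be a union of cubes $Q_j$, of diameter at most $r$, and let $\gamma$ be an admissible path that spends time more than $r$ in $S$. Let $[s_1,s_2]$ be the smallest closed interval containing $\gamma^{-1}(S)$. If $V(\cdot,\omega')=V(\cdot,\omega)$ outside $S$, then
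\[
U(\omega')\geq R(\gamma,\omega)+\int_{s_1}^{s_2}K(\gamma'(s))\,ds-\kappa r.
\]
\end{lemma}

\proofof{Lemma \ref{lem:shortcut}}
We have $|\gamma(s_2)-\gamma(s_1)|\leq r<s_2-s_1$. Replace the piece of $\gamma$ over $[s_1,s_2]$ by its chord, traversed in time $r$. The new path has the same endpoints and a shorter duration, so it is admissible. The chord costs at most $\kappa r$, and the deleted piece cost at least $\int_{s_1}^{s_2}K(\gamma')$. The rest of the path avoids $S$, so it costs the same in $\omega'$ as in $\omega$. \qed

Let $\pi_j(\gamma)$ be the time that $\gamma$ spends in $Q_j$, and put $M=2\kappa\sqrt d$.

\begin{lemma}\label{lem:cube}
For every $\omega$ there is an admissible path $\gamma$ with $R(\gamma,\omega)\geq U(\omega)-1$ such that
\[
0\leq\Delta_jU(\omega)\leq\min\{2b\,\pi_j(\gamma),\,M\}\quad\text{for all } j\in\Zm^d.
\]
In particular, $\sum_j\Delta_jU\leq2bt$.
\end{lemma}

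\proofof{Lemma \ref{lem:cube}}
Raising the potential lowers every reward, so $\Delta_jU\geq0$. Only finitely many of the numbers $\Delta_jU(\omega)$ are positive, so we can choose $\delta\in(0,1]$ that is at most half of each positive one. Let $\gamma$ be admissible with $R(\gamma,\omega)\geq U(\omega)-\delta$, and consider $j$ with $\Delta_jU(\omega)>0$. Then
\[
\tfrac12\Delta_jU(\omega)\leq\Delta_jU(\omega)-\delta\leq R(\gamma,\omega)-U(\omega^j).
\]
The right side is at most $R(\gamma,\omega)-R(\gamma,\omega^j)\leq b\,\pi_j(\gamma)$. It is also at most $\kappa\sqrt d$. Indeed, this follows from the previous bound if $\pi_j(\gamma)\leq\sqrt d$, and otherwise from Lemma \ref{lem:shortcut} with $S=Q_j$, $r=\sqrt d$ and $\omega'=\omega^j$. The last assertion holds because $\sum_j\pi_j(\gamma)\leq t$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

As $\omega$ varies, $u$ changes by at most $bt$. This proves the theorem for $t$ in any bounded range, so we may assume that $t$ exceeds a large constant.

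\subsection*{Averaging over shifts of the environment}

Let $m=\lfloor\sqrt{t/\log t}\rfloor$ and $\Lambda=\{0,\dots,m-1\}^d$, and define
\[
F(\omega)=m^{-d}\sum_{z\in\Lambda}U(\tau_z\omega).
\]
This function depends on finitely many coordinates. Lemma \ref{lem:shift} gives $|F-U|\leq Cm$, so by Lemma \ref{lem:compare},
\begin{equation}\label{uF}
\var(u)\leq2\var(F)+2\Em[(u-F)^2]\leq2\var(F)+C\frac{t}{\log t}.
\end{equation}

\subsection*{Variance estimate for $F$}

Since $\tau_z(\omega^j)=(\tau_z\omega)^{j-z}$, we have $\Delta_jF=m^{-d}\sum_{z\in\Lambda}(\Delta_{j-z}U)\circ\tau_z$. Lemma \ref{lem:cube} therefore gives
\begin{equation}\label{Fbounds}
0\leq\Delta_jF\leq M,\qquad\sum_j\Delta_jF\leq2bt,
\end{equation}
and the shift invariance of $\Pm$ gives
\begin{equation}\label{Fmean}
\Em[\Delta_jF]=m^{-d}\,\Em\Big[\sum_{k\in j-\Lambda}\Delta_kU\Big].
\end{equation}
If $d\geq3$, then (\ref{Fmean}) is at most $2bt\,m^{-3}\leq Ct^{-1/2}(\log t)^{3/2}$. If $d=2$, we use the following estimate, proved in Section \ref{sec:tech}.

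\begin{lemma}\label{lem:plane}
Let $d=2$. Then $\sum_{k\in j-\Lambda}\Delta_kU(\omega)\leq Ct^{1-1/(2\nu)}$ for all $j\in\Zm^2$ and $\omega\in\Omega$.
\end{lemma}

So for $d=2$, (\ref{Fmean}) is at most $Ct^{-1/(2\nu)}\log t$. Put $\eta=1/4$ if $d\geq3$ and $\eta=1/(4\nu)$ if $d=2$. In both cases $\Em[\Delta_jF]\leq t^{-\eta}M$ for all $j$, once $t$ is large. Theorem \ref{thm:influence} with $\varepsilon=t^{-\eta}$, together with (\ref{Fbounds}), yields
\[
\var(F)\leq\frac{CM}{\eta\log t}\cdot2bt.
\]
In view of (\ref{uF}), Theorem \ref{thm:main} follows. \qed

\section{Proof of the technical estimate for $d=2$}\label{sec:tech}

\proofof{Lemma \ref{lem:plane}}
Let $\gamma$ be the path from Lemma \ref{lem:cube}, and let $S$ be the union of the squares $Q_k$ with $k\in j-\Lambda$. Its diameter is at most $r=\sqrt{2t}$. If $\gamma$ spends time at most $r$ in $S$, then the sum in question is at most $2br$, which suffices because $\nu>1$.

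Otherwise, Lemma \ref{lem:shortcut} with $\omega'=\omega$ gives
\[
\int_{s_1}^{s_2}K(\gamma'(s))\,ds\leq\kappa r+1\leq C\sqrt t.
\]
Let $\theta=\frac14t^{-1/(2\nu)}$. For $|v|\geq\theta$, convexity, $K(0)=0$ and (\ref{nondeg}) imply
\[
K(v)\geq\frac{|v|}{\theta}\,K\Big(\frac{\theta v}{|v|}\Big)\geq\theta^{\nu-1}|v|.
\]
Thus $|v|\leq\theta+\theta^{1-\nu}K(v)$ for every $v$, and the length $\ell$ of $\gamma$ over $[s_1,s_2]$ satisfies
\[
\ell\leq\theta t+C\theta^{1-\nu}\sqrt t\leq Ct^{1-1/(2\nu)}.
\]
An arc of length at most one meets at most four of the squares $Q_k$, so $\gamma$ meets at most $4(\ell+1)$ squares in $S$. By Lemma \ref{lem:cube}, each of these contributes at most $M$ to the sum, and the others contribute nothing. \qed

\section{Appendix}\label{sec:app}

Let $\Em_j$ denote integration over the single coordinate $\omega_j$.

\begin{theorem}[{Talagrand \cite[Theorem 1.5]{Tal}}]\label{thm:tal}
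There is a constant $C_\alpha$, depending only on $\alpha$, such that every $f:\Omega\to\Rm$ depending on finitely many coordinates satisfies
\[
\var(f)\leq C_\alpha\sum_j\frac{\|f-\Em_jf\|_2^2}{1+\log\big(\|f-\Em_jf\|_2/\|f-\Em_jf\|_1\big)},
\]
where the terms with $f=\Em_jf$ are omitted.
\end{theorem}

\proofof{Theorem \ref{thm:influence}}
By scaling we may take $M=1/2$. Fix $j$ with $h=f-\Em_jf\neq0$. Changing $\omega_j$ changes $f$ by at most $M$, so $|h|\leq1$. Moreover, $h$ has mean zero and its positive part is $\beta\Delta_jf$. Hence
\[
y:=\|h\|_1=2\beta\,\Em[\Delta_jf]\leq\varepsilon,\qquad y\leq\|h\|_2\leq\sqrt y.
\]
The function $\rho\mapsto\rho^2/(1+\log(\rho/y))$ is increasing on $[y,\infty)$, so the $j$-th term in Theorem \ref{thm:tal} is at most
\[
\frac{y}{1+\frac12\log(1/y)}\leq\frac{4\,\Em[\Delta_jf]}{\log(1/\varepsilon)}.
\]
Summing over $j$ completes the proof. \qed

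\end{document}
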